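\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathfrak{i}}
\DeclareMathOperator{\cc}{c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
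\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\begin{center}
\LARGE The number of realizations of a minimally rigid graph is the rank of its pure condition
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The pure condition of a minimally rigid graph is the determinant of its rigidity matrix. This polynomial detects the infinitesimally flexible placements of the graph in the plane. We show that it also counts realizations: in isotropic coordinates, the rank of its coefficient matrix is equal to the number of complex realizations for general edge lengths. The same number is the rank modulo 2 of an explicit matrix of zeros and ones. Both formulas come from an identity, which states that the realizations for any general choice of edge lengths diagonalize the pure condition. As applications we obtain a test for the completeness of a list of realizations, a counting algorithm that only uses linear algebra, and formulas for the class of a calligraph and the degree of its coupler curve. The rank formulas hold for all Hadamard products of two linear spaces of complementary dimensions, and the second one extends to matroids.

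\medskip\noindent\textbf{MSC Class:} 52C25, 70B15, 14N10, 05B35
\end{abstract}

\tableofcontents

\section{Introduction}

This article relates two classical invariants of a minimally rigid graph. The first is global: the number of ways to place the graph in the plane with prescribed edge lengths. The second is infinitesimal: the polynomial that vanishes when a placement admits a first order flex. We begin with an example and give precise definitions in \S\ref{sec:main}.

\medskip\noindent\textbf{Warm up example.}
Consider the two triangles $123$ and $013$, glued along the edge $\{1,3\}$. We describe a point $(\xi,\eta)$ by its isotropic coordinates $x=\xi+\ii\eta$ and $y=\xi-\ii\eta$, so that the squared length of an edge $\{u,v\}$ is $(x_u-x_v)(y_u-y_v)$. We pin one edge by setting $x_1=y_1=0$ and $x_2=y_2=1$. Up to sign, the Jacobian determinant of the other four squared lengths is
\[
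(x_3-y_3)(x_0y_3-x_3y_0)
= x_0x_3\cdot y_3\;-\;x_3^2\cdot y_0\;-\;x_0\cdot y_3^2\;+\;x_3\cdot y_0y_3 .
\]
This is the ``pure condition''. Put its coefficients in a matrix, with a row for each monomial in $x$ and a column for each monomial in $y$. This matrix has rank four. The graph also has four realizations, since each triangle can be flipped.

\medskip\noindent\textbf{Main result.}
Theorem~\ref{thm:main} states that these two numbers agree for every minimally rigid graph. It also identifies them with the rank over $\F_2$ of the ``tree matrix'', which records which pairs of contraction sequences of the graph fit together into a tree. Neither formula involves edge lengths, a recursion or a generic choice. Corollary~\ref{cor:main} lists consequences for realizations and coupler curves.

\medskip\noindent\textbf{State of the art: number of realizations.}
Upper bounds have been derived from determinantal varieties~\cite{BS} and from mixed volumes~\cite{ST}. Jackson and Owen~\cite{JO} determined the number for several families of graphs. The first combinatorial method for all minimally rigid graphs is the recursion of Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho~\cite{CGGKLS}. Grasegger, El Hilany and Lubbes~\cite{GHL} accelerated it by splitting a graph into two calligraphs, and their paper is our starting point. Clarke, Dewar, Green Tripp, Maxwell, Nixon, Ren and Smith~\cite{trop} expressed the number as a tropical intersection product of two Bergman fans, and described the intersection points by chains of flats. This was extended to Hadamard products and to pairs of matroids in~\cite{flip}. Graphs that are rigid but not minimally rigid are treated in~\cite{DGSTW}. These exact methods count the solutions of a degenerated system of equations. In our terms, the tropical intersection points index an identity submatrix of the tree matrix. What is new is that this submatrix always accounts for the whole rank.

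\medskip\noindent\textbf{State of the art: pure conditions.}
The pure condition was introduced by White and Whiteley~\cite{WW}. Later work concerns its factors~\cite{Penne} and criteria for its vanishing~\cite{Heaton}. In kinematics, Dixon determinants in isotropic coordinates are used to turn the assembly of a planar linkage into an eigenvalue problem~\cite{Wampler}, whose size bounds the number of solutions from above. We know of no earlier result that recovers the exact number of realizations from the pure condition.

\medskip\noindent\textbf{Theoretical context.}
Let $J$ be the pure condition. Two different realizations $(x,y)$ and $(x',y')$ with the same edge lengths satisfy $J(x,y')=0$. This is the usual property of Bezoutians, and a variant of the averaging principle in rigidity theory~\cite{CW}. It shows that the rank of $J$ is at least the number of realizations. The converse inequality is the substance of this article. It is false for general systems that are linear in $x$ and in $y$: the map $(x_1,\,y_1,\,x_2+y_2,\,x_2y_1+x_1y_2)$ is birational, but its Jacobian determinant $\pm(x_1-y_1)$ has rank two.

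We prove the converse by showing that a certain sum over all realizations has no poles as a function of the edge lengths, as in proofs of Abel's theorem. The obstacle is that realizations escape to infinity for special nonzero edge lengths. A dimension count shows that this never produces a pole.

The closest relative of the resulting identity is in the theory of hyperplane arrangements. There the critical points of a master function give orthogonal vectors for the contravariant form~\cite{Varchenko}, and intersection forms of logarithmic forms are sums over critical points~\cite{Mizera,Lam}. That setting pairs a linear space with its orthogonal complement, whereas rigidity pairs a linear space with itself. Ranks over $\F_2$ of connectivity matrices of partitions have been used for other purposes in~\cite{BCKN}.

All our counts are over the complex numbers. For real realizations they are upper bounds.

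\medskip\noindent\textbf{Overview.}
We state the results in \S\ref{sec:main} and illustrate them in \S\ref{sec:app}. In \S\ref{sec:orth} we reduce the formula for the pure condition to the claim that certain traces are constant, and in \S\ref{sec:trace} we prove this claim. In \S\ref{sec:tree} we treat the tree matrix and conclude the proofs. Appendix~\ref{sec:matroid} is independent of the other proofs and covers arbitrary matroids.

\section{Statements of the results and open problems}\label{sec:main}

\subsection{Pure conditions and tree matrices}

A simple graph $\cG$ with $n\ge3$ vertices and edge set $E$ is \emph{minimally rigid} if $|E|=2n-3$ and every subgraph with $n'\geq2$ vertices has at most $2n'-3$ edges. We assume that $o:=\{1,2\}$ is an edge and put $E':=E\setminus\{o\}$. Each vertex $v$ has coordinates $x_v,y_v$, where $x_1=y_1=0$ and $x_2=y_2=1$. The remaining coordinates form vectors $x,y\in\C^{n-2}$.

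A \emph{realization} for the squared edge lengths $\lambda\in\C^{E'}$ is a solution $(x,y)$ of
\begin{equation}\label{eq:len}
(x_u-x_v)(y_u-y_v)=\lambda_e\qquad\text{for all } e=\{u,v\}\in E'.
\end{equation}
The \emph{number of realizations} $\cc(\cG)$ is the number of solutions for general $\lambda$, that is, for $\lambda$ outside a proper algebraic subset. As in~\cite{CGGKLS,GHL}, mirror images are counted separately.

\begin{definition}
The \emph{pure condition} $J_\cG(x,y)$ is the Jacobian determinant of the left hand sides of~\eqref{eq:len}. The \emph{rank} $\rk f$ of a polynomial $f(x,y)$ is the least $r$ such that $f=\sum_{i=1}^r p_i(x)\,q_i(y)$ for polynomials $p_i$ and $q_i$.
\end{definition}

Thus $\rk f$ is the rank of the coefficient matrix of $f$, and also the dimension of the span of the polynomials $f(\cdot,y)$. Up to a constant factor, $J_\cG$ is the polynomial of~\cite{WW} in our coordinates.

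A \emph{flag} of $\cG$ is an ordered partition $(F_1,\dots,F_{n-1})$ of $E$ that arises as follows. Start with every vertex in its own cluster. In step $i$, merge two adjacent clusters, and let the block $F_i$ consist of all edges between them. The \emph{incidence graph} of two flags $F$ and $G$ is the bipartite multigraph whose nodes are the blocks of $F$ and the blocks of $G$, and in which each $e\in E$ joins the two blocks containing it. It has one more node than it has edges, so it is a tree if and only if it is connected.

\begin{definition}
The \emph{tree matrix} $N_\cG$ has its rows and columns indexed by flags. Its entry at $(F,G)$ is $1$ if the incidence graph of $F$ and $G$ is a tree, and $0$ otherwise.
\end{definition}

For example, the triangle has three flags. Its tree matrix has zeros on the diagonal and ones elsewhere, and so has rank two over $\F_2$.

\begin{theorem}\label{thm:main}
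Every minimally rigid graph $\cG$ satisfies
\[
\cc(\cG)\;=\;\rk J_\cG\;=\;\rank_{\F_2}N_\cG .
\]
\end{theorem}

\subsection{Consequences for realizations and coupler curves}\label{sec:cons}

We recall some notions from~\cite{GHL}. The graphs $\cL$, $\cR$ and $\cC_v$ consist of the edge $\{1,2\}$ together with the edge $\{0,1\}$, the edge $\{0,2\}$, and the three edges from a new vertex $v$ to $0,1,2$, respectively. A graph $\mathcal H$ that contains the vertex $0$ and the edge $\{1,2\}$ is a \emph{calligraph} if $\mathcal H\cup\cC_v$ is minimally rigid. For general edge lengths the vertex $0$ traces the \emph{coupler curve} $T$. The number of realizations over a general point of $T$ is the \emph{coupler multiplicity} $\mu$. By \cite[Theorem~1 and Corollary~1]{GHL}, the \emph{class} $(a_0,a_1,a_2)$ of $\mathcal H$ satisfies
\begin{equation}\label{eq:class}
\begin{gathered}
\cc(\mathcal H\cup\cC_v)=4a_0,\qquad \mu\deg T=2a_0,\\
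\cc(\mathcal H\cup\cL)=2(a_0-a_1),\qquad \cc(\mathcal H\cup\cR)=2(a_0-a_2).
\end{gathered}
\end{equation}
In the second row, a left hand side is to be read as $0$ if the graph is not minimally rigid.

For a calligraph, \eqref{eq:len} has one equation fewer than it has unknowns. Let $\dot x_0$ be the Jacobian determinant of $x_0$ followed by the left hand sides of~\eqref{eq:len}, and define $\dot y_0$ likewise. These two polynomials are the velocity of the vertex $0$.

\begin{corollary}\label{cor:main}
Let $\cG$ be a minimally rigid graph, $J:=J_\cG$ and $c:=\cc(\cG)$.
\begin{enumerate}[label=P\arabic*.,ref=P\arabic*]
\item\label{p1}
View real placements as points $z\in\C^{n-2}$. The Jacobian determinant of the squared edge lengths in Cartesian coordinates is a sum of $c$ terms $\pm|p(z)|^2$ with polynomials $p$, and not of fewer.
\item\label{p2}
Let $\Sigma$ be a set of realizations for the same $\lambda$, at none of which $J$ vanishes. Then
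\[
\rk\Bigl(J(x,y)-\sum_{(x',y')\in\Sigma}\frac{J(x,y')\,J(x',y)}{J(x',y')}\Bigr)=c-|\Sigma| .
\]
In particular, for general $\lambda$ the sum over all realizations is equal to $J(x,y)$.
\item\label{p3}
For general points $x^1,y^1,\dots,x^r,y^r$, the matrix $\bigl(J(x^i,y^j)\bigr)_{i,j}$ has rank $\min(r,c)$.
\item\label{p4}
The class $(a_0,a_1,a_2)$ and the coupler curve $T$ of a calligraph satisfy
\begin{align*}
a_0&=\rk\dot x_0, & 2(a_0-a_1)&=\rk\bigl(y_0\dot x_0+x_0\dot y_0\bigr),\\
\mu\deg T&=2\rk\dot x_0, & 2(a_0-a_2)&=\rk\bigl((y_0-1)\dot x_0+(x_0-1)\dot y_0\bigr).
\end{align*}
\end{enumerate}
\end{corollary}

\subsection{Hadamard pairs}\label{sec:pairs}

We prove Theorem~\ref{thm:main} in a more general form. Let $E$ be any finite set, let $o\in E$, and put $E':=E\setminus\{o\}$ and $m:=|E'|$. Products and quotients of vectors are taken coordinatewise.

\begin{definition}
Two linear subspaces $V,W\subseteq\C^E$ form a \emph{Hadamard pair} if neither lies in a coordinate hyperplane and $\dim V+\dim W=|E|+1$.
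\end{definition}

Put $V_i:=\{x\in V:x_o=i\}$ for $i\in\{0,1\}$, and similarly for $W$. We regard $V_0$ and $W_0$ as subspaces of $\C^{E'}$. Their dimensions $k$ and $l$ add up to $m$. Let $A$ and $B$ be matrices whose columns are bases of $V_0$ and $W_0$. The map
\[
h\colon V_1\times W_1\to\C^{E'},\qquad (x,y)\mapsto (x_ey_e)_{e\in E'},
\]
has Jacobian determinant
\begin{equation}\label{eq:J}
J(x,y):=\det\bigl(\diag(y)A\;\big|\;\diag(x)B\bigr),
\end{equation}
where the rows are indexed by $E'$. Let $\cc(V,W)$ be the number of points in a general fiber of $h$.

The \emph{rank} of a set $S\subseteq E$ with respect to $V$ is the dimension of the projection of $V$ to $\C^S$. We call $S$ a \emph{flat} if adding any element increases its rank. A \emph{flag} of $V$ is an ordered partition $(F_1,\dots,F_{k+1})$ of $E$ such that each $F_1\cup\dots\cup F_i$ is a flat of rank $i$. The tree matrix $N$ is defined as before, with the flags of $V$ as rows and the flags of $W$ as columns.

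\begin{theorem}\label{thm:pair}
Every Hadamard pair satisfies $\cc(V,W)=\rk J=\rank_{\F_2}N$.
\end{theorem}

\begin{example}\label{ex:graph}
Orient the edges of a minimally rigid graph $\cG$, with $o$ pointing from $1$ to $2$. Let $V=W$ be the space of all vectors $(x_v-x_u)_{(u,v)\in E}$, where now all $n$ vertex coordinates are free. As $\cG$ is connected, $\dim V=n-1$, and we get a Hadamard pair. The equation $h=\lambda$ is~\eqref{eq:len}, so $\cc(V,V)=\cc(\cG)$, and $J=J_\cG$ for suitable bases. The flats of rank $i$ are the sets of edges within the parts of a partition of the vertices into $n-i$ connected parts. Hence $N=N_\cG$.
\end{example}

\subsection{Open problems}

The matrices in Theorem~\ref{thm:main} are not of polynomial size, and the theorem does not give a polynomial time algorithm.

\begin{problem}
Can $\cc(\cG)$ be approximated within a factor $1+\varepsilon$ in randomized time polynomial in $n$ and $1/\varepsilon$?
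\end{problem}

Our proof uses that a squared distance in the plane is a product of two linear forms.

\begin{problem}
Is there a rank formula for the number of realizations on the sphere?
\end{problem}

\section{Applications of the main result}\label{sec:app}

\subsection{Counting realizations with linear algebra}

By \ref{p3}, we can count realizations without solving or degenerating any equations. Fix an integer $b$. For $r=1,2,\dots$ draw $x^r$ and $y^r$ uniformly from $\{1,\dots,b\}^{n-2}$. Stop as soon as the matrix $\bigl(J_\cG(x^i,y^j)\bigr)_{i,j\le r}$ is singular, and return $r-1$.

The output never exceeds $c=\cc(\cG)$. For $r\le c$ the determinant of this matrix is a nonzero polynomial of degree at most $r(2n-4)$. By the Schwartz--Zippel lemma, the output is therefore equal to $c$ with probability at least $1-c^2(2n-4)/b$. Since $c\le4^{n-2}$ by B\'ezout's theorem, it is enough for $b$ to have $O(n)$ digits. The method evaluates at most $(c+1)^2$ determinants of size $2n-4$ and uses $O(c^3)$ further arithmetic operations. We have not implemented it, and do not claim that it is faster in practice than~\cite{CGGKLS,GHL}.

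\subsection{Testing whether a list of realizations is complete}

Suppose that some realizations for general edge lengths have been found, for instance by monodromy. The polynomial in \ref{p2} vanishes identically if and only if none is missing. It has degree at most $2n-4$, so this can be tested at one random point, without knowing $\cc(\cG)$. If the test fails, then the rank of this polynomial is the number of missing realizations.

\subsection{The degree of a coupler curve}

Consider the four-bar linkage $1342$ with coupler triangle $034$. This calligraph has the edges $\{1,2\}$, $\{1,3\}$, $\{3,4\}$, $\{2,4\}$, $\{0,3\}$ and $\{0,4\}$. Put
\[
x_\alpha:=x_3,\qquad x_\beta:=x_4-x_3,\qquad x_\gamma:=1-x_4,\qquad x_\delta:=x_0-x_3,
\]
and similarly for $y$. Write $[\alpha\beta]:=x_\alpha y_\beta-x_\beta y_\alpha$, and so on. Then
\[
\pm\dot x_0=[\beta\delta]\,\bigl([\beta\gamma]\,x_\alpha+[\gamma\alpha]\,x_\delta\bigr).
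\]
The monomials in $y$ that occur are $y_\alpha y_\delta$, $y_\beta y_\delta$, $y_\gamma y_\delta$, $y_\alpha y_\beta$, $y_\beta^2$ and $y_\beta y_\gamma$. Up to sign their coefficients are
\[
x_\beta x_\gamma x_\delta,\quad x_\alpha x_\beta x_\gamma,\quad x_\alpha x_\beta(x_\beta-x_\delta),\quad
x_\gamma x_\delta^2,\quad x_\alpha x_\gamma x_\delta,\quad x_\alpha x_\delta(x_\beta-x_\delta).
\]
These are linearly independent, so \ref{p4} gives $a_0=6$ and $\mu\deg T=12$. This agrees with the class $(6,2,2)$ found in~\cite{GHL}.

\begin{remark}
Theorem~\ref{thm:pair} also applies to planar linkages whose links are rigid bodies. The rotations of the links, viewed as complex numbers, satisfy linear loop equations. These define $V$, and their conjugates define $W$. The element $o$ is the fixed link, and changing $\lambda$ rescales the other links. If $(V,W)$ is a Hadamard pair, then $\rk J$ is the number of complex assembly configurations for links of the given shapes and of general sizes.
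\end{remark}

\section{Orthogonality and traces}\label{sec:orth}

Let $(V,W)$ be a Hadamard pair and $c:=\cc(V,W)$. If $h$ is not dominant, then $c=0$ and $J=0$, so that $c=\rk J$. In this section and the next we assume that $h$ is dominant.

We use the following standard facts. Over a dense Zariski open set $U\subseteq\C^{E'}$, the map $h$ is finite and unramified of degree $c$, and so $J$ does not vanish on $h^{-1}(U)$. Now regard the $\lambda_e$ as indeterminates and let $K$ be an algebraically closed field containing $\C(\lambda)$. Then $h(x,y)=\lambda$ has exactly $c$ solutions over $K$, and $J$ is nonzero at each of them. We call them the \emph{generic solutions}. If $f$ is a regular function on $h^{-1}(U)$, then the sum of its values at the generic solutions lies in $\C(\lambda)$. This rational function is regular on $U$, where it is equal to the sum of $f$ over the fiber.

\begin{lemma}\label{lem:orth}
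If $(x,y)\ne(x',y')$ are points of $V_1\times W_1$ over a field containing $\C$, and $h(x,y)=h(x',y')$, then $J(x,y')=0$.
\end{lemma}

\begin{proof}
We have $y'(x-x')+x(y-y')=xy-x'y'=0$. Write $x-x'=A\xi$ and $y-y'=B\eta$. Then $(\xi,\eta)$ is a nonzero vector in the kernel of the matrix in~\eqref{eq:J} at $(x,y')$.
\end{proof}

\begin{definition}
Let $p\in V_1$ and $q\in W_1$ be complex points without zero coordinates. Their \emph{trace} is
\[
S_{p,q}(\lambda):=\sum_{h(x,y)=\lambda}\frac{J(p,y)\,J(x,q)}{J(x,y)}\;\in\;\C(\lambda).
\]
\end{definition}

\begin{proposition}\label{prp:reduce}
If all traces are constant, then $c=\rk J$.
\end{proposition}

\begin{proof}
Fix $\lambda\in U$ with fiber $(x^1,y^1),\dots,(x^c,y^c)$. By Lemma~\ref{lem:orth}, the matrix $\bigl(J(x^i,y^j)\bigr)$ is diagonal and invertible. Hence $\rk J\ge c$.

Suppose that $(p,q)\in h^{-1}(U)$ has no zero coordinates. We evaluate $S_{p,q}$ at $h(p,q)$. By Lemma~\ref{lem:orth} only the term of $(p,q)$ itself is nonzero, and the value is $J(p,q)$. As $S_{p,q}$ is constant, it has the same value at $\lambda$:
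\[
J(p,q)=\sum_{i=1}^c\frac{J(p,y^i)\,J(x^i,q)}{J(x^i,y^i)} .
\]
Both sides are polynomials in $(p,q)$ and they agree on a dense set. Hence $\rk J\le c$.
\end{proof}

\section{All traces are constant}\label{sec:trace}

We first normalize $J$ over a valued field. Let $K\supseteq\C$ be a field with a valuation $\val$ that is trivial on $\C$. Let $\cO$ be its valuation ring and $\kappa$ its residue field. By Gaussian elimination with pivots of least valuation, every subspace $P\subseteq K^E$ has a basis in $\cO^E$ whose images in $\kappa^E$ are linearly independent. We call it an \emph{integral basis}. It generates $P\cap\cO^E$ over $\cO$. The \emph{reduction} of $P$ is the image of $P\cap\cO^E$ in $\kappa^E$, and has the same dimension as $P$.

Suppose that $x\in V_1(K)$ and $y\in W_1(K)$ have no zero coordinates. For each such $x$ we fix an integral basis of $x^{-1}V_0(K)$, and for each such $y$ one of $y^{-1}W_0(K)$. For complex points we choose these bases over $\C$. Let $\Delta(x,y)\in\cO$ be the determinant of the $m\times m$ matrix formed by the two bases. Dividing row $e$ in~\eqref{eq:J} by $x_ey_e$ and changing bases, we find that
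\begin{equation}\label{eq:Delta}
J(x,y)=\varphi(x)\,\psi(y)\,\Delta(x,y).
\end{equation}
Here $\varphi(x)\in K^*$ depends only on $x$, and $\psi(y)\in K^*$ only on $y$. At complex points these factors lie in $\C^*$.

Let $\one$ be the all-ones vector. We have $x^{-1}V(K)=K\one\oplus x^{-1}V_0(K)$, and similarly for $y$. Therefore
\begin{equation}\label{eq:span}
\val\Delta(x,y)=0\iff\text{the reductions of $x^{-1}V(K)$ and $y^{-1}W(K)$ span $\kappa^E$}.
\end{equation}

The next lemma deals with solutions that degenerate while all edge lengths stay finite and nonzero.

\begin{lemma}\label{lem:escape}
Let $p\in V_1$ and $q\in W_1$ be complex points without zero coordinates. Suppose that $\val(x_ey_e)=0$ for all $e\in E$, and that $\val x_e\neq0$ for some $e$. Then $\val\Delta(x,q)>0$ or $\val\Delta(p,y)>0$.
\end{lemma}

\begin{proof}
Let $L$ be the set of all $e\in E$ for which $\val x_e$ is minimal, and let $H:=E\setminus L$. Since $\val x_o=0$, both sets are nonempty. For all $e\in H$ and $f\in L$ we have
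\[
\val x_e>\val x_f\qquad\text{and}\qquad \val y_f>\val y_e .
\]
Let $r$ be the rank of $H$ with respect to $V$, and $s$ the rank of $L$ with respect to $W$. The two numbers $\dim V-r+s$ and $\dim W-s+r$ add up to $|L|+|H|+1$. Hence the first is at most $|L|$ or the second is at most $|H|$. Exchanging $(V,x,H)$ with $(W,y,L)$ exchanges the two cases, so we may assume that
\begin{equation}\label{eq:count}
\dim V-r+s\le|L| .
\end{equation}

Choose a complex subspace $V'\subseteq V$ of dimension $r$ that projects injectively to $\C^H$. On $V'$, every coordinate is a complex linear combination of the coordinates in $H$. Let $u\in V'(K)$ be nonzero, and choose $e\in H$ with $\val u_e$ minimal. For all $f\in L$ we get $\val u_f\ge\val u_e$, and thus $\val(u_f/x_f)>\val(u_e/x_e)$. So every vector in the reduction of $x^{-1}V'(K)$ vanishes on $L$.

It follows that the reduction of $x^{-1}V(K)$ projects to a subspace of $\kappa^L$ of dimension at most $\dim V-r$. The reduction of $q^{-1}W(K)$ is $q^{-1}W(\kappa)$, which projects to a subspace of dimension $s$. Both projections contain the all-ones vector. By~\eqref{eq:count} their sum has dimension at most $|L|-1$. Now~\eqref{eq:span} gives $\val\Delta(x,q)>0$.
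\end{proof}

\begin{proposition}\label{prp:trace}
All traces are constant.
\end{proposition}

\begin{proof}
Fix $j\in E'$, and let $\kappa$ be an algebraic closure of $\C(\lambda_e:e\ne j)$. We show that $S:=S_{p,q}\in\kappa(\lambda_j)$ has no pole at any $a\in\kappa\cup\{\infty\}$. Then $S$ does not depend on $\lambda_j$, and since $j$ is arbitrary, it is constant.

Let $K$ be the field of Puiseux series in $t$ over $\kappa$, with $\val t=1$. It is algebraically closed. We embed $\kappa(\lambda_j)$ into $K$ by $\lambda_j=a+t$ if $a\in\kappa$, and by $\lambda_j=1/t$ if $a=\infty$. Since $S$ is a Laurent series in $t$, it is enough to show that $\val S>-1$. By~\eqref{eq:Delta}, this follows if every generic solution $(x,y)$ over $K$ satisfies
\begin{equation}\label{eq:goal}
\val\Delta(p,y)+\val\Delta(x,q)-\val\Delta(x,y)>-1 .
\end{equation}

We bound the last term using derivations of $K$. For $i\in E'\setminus\{j\}$, extend $\partial/\partial\lambda_i$ to $\kappa$, and let $D_i$ apply it to the coefficients of a series. Let $D_j:=t\,\partial/\partial t$. Each $D_i$ vanishes on $\C$ and does not decrease valuations. As $V_1$ is an affine space defined over $\C$, we have $D_ix\in V_0(K)$. So $D_ix/x$ lies in $x^{-1}V_0(K)$ and has entries in $\cO$, and similarly for $y$. Hence each of the $m$ vectors
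\begin{equation}\label{eq:dlog}
D_i\lambda/\lambda=D_ix/x+D_iy/y\qquad(i\in E')
\end{equation}
is an $\cO$-linear combination of the columns of the matrix defining $\Delta(x,y)$. The determinant of these vectors therefore lies in $\Delta(x,y)\,\cO$. For $e\ne j$, the entry $D_i\lambda_e$ is $1$ if $i=e$ and $0$ otherwise. So this determinant is $(D_j\lambda_j/\lambda_j)\prod_{e\ne j}\lambda_e^{-1}$, and
\begin{equation}\label{eq:bound}
\val\Delta(x,y)\le\val(D_j\lambda_j/\lambda_j).
\end{equation}
The first two terms in~\eqref{eq:goal} are nonnegative. We distinguish three cases.

\emph{Case 1: $a\in\{0,\infty\}$.} Then $D_j\lambda_j/\lambda_j=\pm1$. So $\val\Delta(x,y)=0$, and~\eqref{eq:goal} holds.

In the other cases $a\in\kappa^*$. Then the right hand side of~\eqref{eq:bound} is $1$, and $\val(x_ey_e)=0$ for all $e\in E$.

\emph{Case 2: $a\in\kappa^*$ and $\val x_e=0$ for all $e$.} Then also $\val y_e=0$ for all $e$. Since $D_j$ annihilates constant terms, all entries of $D_jx/x$ and $D_jy/y$ have valuation at least some rational $\varepsilon>0$. So we may replace $D_j$ by $t^{-\varepsilon}D_j$ in~\eqref{eq:dlog}. This gives $\val\Delta(x,y)\le1-\varepsilon$, and~\eqref{eq:goal} holds.

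\emph{Case 3: $a\in\kappa^*$ and $\val x_e\ne0$ for some $e$.} By Lemma~\ref{lem:escape}, one of the first two terms in~\eqref{eq:goal} is positive. Since $\val\Delta(x,y)\le1$, again~\eqref{eq:goal} holds.
\end{proof}

\section{The rank of the tree matrix}\label{sec:tree}

In this section $h$ need not be dominant. Let $K$ be the field of Hahn series in $t$ with complex coefficients and real exponents. It is algebraically closed and has residue field $\C$. We write $\one_S$ for the indicator vector of $S\subseteq E$. The following lemma is a standard description of Bergman fans, and we include its proof.

\begin{lemma}\label{lem:flag}
If $x\in V_1(K)$ has no zero coordinates, then $\val x_e$ takes at most $k+1$ values. If it takes $k+1$ values, then its level sets in decreasing order form a flag $F$, and the reduction of $x^{-1}V_0(K)$ is spanned by the $\one_{F_i}$ with $o\notin F_i$. Every flag of $V$ arises in this way.
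\end{lemma}

\begin{proof}
Each set $\{e:\val x_e\ge\theta\}$ is a flat, because a complex linear combination of series of valuation at least $\theta$ has valuation at least $\theta$. The ranks in a chain of nonempty flats are distinct and lie between $1$ and $k+1$. This gives the bound, and a flag in the case of equality.

For any flag $F$, put $C_i:=F_1\cup\dots\cup F_i$. Choose $e\in F_i$ and a vector $u^i\in V$ that vanishes on $C_{i-1}$ and has $u^i_e=1$. For $f\in F_i$, the coordinate $f$ on $V$ is $u^i_f$ times the coordinate $e$, plus a combination of the coordinates in $C_{i-1}$. As $C_{i-1}$ is a flat, $u^i_f\ne0$.

If $F$ is the flag of $x$, it follows that $x_eu^i/x$ has entries in $\cO$ and reduces to $\one_{F_i}$. By dimension, these $k+1$ vectors span the reduction of $x^{-1}V(K)$. The reduction of $x^{-1}V_0(K)$ is the hyperplane in this space on which the coordinate $o$ vanishes.

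Finally, for any flag $F$ the vector $\sum_it^{-i}u^i$ has valuation $-i$ on $F_i$. Dividing it by its coordinate $o$, we obtain a point of $V_1(K)$ with flag $F$.
\end{proof}

\begin{proposition}\label{prp:tree}
We have $\cc(V,W)\le\rank_{\F_2}N\le\rk J$.
\end{proposition}

\begin{proof}
For flags $F$ of $V$ and $G$ of $W$, let $\Gamma(F,G)$ be the $m\times m$ matrix whose columns are the indicator vectors in $\C^{E'}$ of the blocks not containing $o$. Over any field, a nonzero vector in its kernel gives a nonconstant function on $E$ that is constant on the blocks of both flags, and conversely. So $\Gamma(F,G)$ is singular over every field if $N(F,G)=0$, and invertible over every field otherwise. Hence $\det\Gamma(F,G)=\pm N(F,G)$.

If $x$ and $y$ have the flags $F$ and $G$, then by Lemma~\ref{lem:flag} we can choose their integral bases so that
\begin{equation}\label{eq:red}
\Delta(x,y)\ \text{ reduces to }\ \det\Gamma(F,G).
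\end{equation}

Choose a point $x^F$ for each flag of $V$ and a point $y^G$ for each flag of $W$. By~\eqref{eq:Delta}, all minors of size greater than $\rk J$ of the matrix $\bigl(\Delta(x^F,y^G)\bigr)$ vanish. By~\eqref{eq:red}, the same holds for the integer matrix $\bigl(\det\Gamma(F,G)\bigr)$, which is $N$ modulo~$2$. This proves the second inequality.

For the first, we may assume that $c:=\cc(V,W)>0$. Choose real numbers $(w_e)_{e\in E'}$ that are linearly independent over $\Q$. The series $\lambda_e:=t^{w_e}$ are algebraically independent over $\C$, so there are $c$ generic solutions $(x^i,y^i)$ over $K$. They satisfy
\[
\val x^i_e+\val y^i_e=w_e\qquad\text{for all }e\in E'.
\]
By Lemma~\ref{lem:flag}, $\val x^i_e$ takes at most $k$ nonzero values and $\val y^i_e$ at most $l$. Together these values span a $\Q$-vector space of dimension at least $m=k+l$. So both bounds are attained, and $x^i$ and $y^i$ have flags $F^i$ and $G^i$.

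The vector $w$ lies in the real column space of $\Gamma(F^i,G^i)$, and in no rational hyperplane. Hence $N(F^i,G^i)=1$. For $i\ne j$, Lemma~\ref{lem:orth} gives $\Delta(x^i,y^j)=0$, and so $N(F^i,G^j)=0$ by~\eqref{eq:red}. Thus $N$ contains an identity matrix of size $c$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pair}]
Propositions~\ref{prp:reduce} and~\ref{prp:trace} give $\cc(V,W)=\rk J$. Together with Proposition~\ref{prp:tree} this is Theorem~\ref{thm:pair}. Theorem~\ref{thm:main} is the special case in Example~\ref{ex:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
\ref{p1}. The determinant is a nonzero constant times $J(z,\bar z)$. It is real valued, so its coefficient matrix is Hermitian. This matrix has rank $c$, and diagonalizing it gives $c$ terms. Each term has rank at most one, so fewer do not suffice.

\ref{p2}. Suppose that $f(x',y')\ne0$ for a polynomial $f$, and put
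\[
g(x,y):=f(x,y)-f(x,y')f(x',y)/f(x',y').
\]
The polynomials $g(\cdot,y)$ span the hyperplane of those elements in the span of the $f(\cdot,y)$ that vanish at $x'$. Hence $\rk g=\rk f-1$. If moreover $f(x',y'')=f(x'',y')=0$, then $g(\cdot,y'')=f(\cdot,y'')$ and $g(x'',\cdot)=f(x'',\cdot)$. By Lemma~\ref{lem:orth} we can thus subtract the terms from $J$ one at a time, and each lowers the rank by one.

\ref{p3}. The rank is at most $\min(r,\rk J)$. It is equal to $\min(r,c)$ if the points include that many realizations for a general $\lambda$, by Lemma~\ref{lem:orth}. So the same holds for general points.

\ref{p4}. Let $\mathcal H$ be the calligraph. Up to sign, $y_0\dot x_0+x_0\dot y_0$ is the Jacobian determinant of the squared edge lengths of $\mathcal H$ together with $x_0y_0$. If $\mathcal H\cup\cL$ is minimally rigid, this is its pure condition. Otherwise the edge $\{0,1\}$ is repeated or some subgraph has too many edges, so the determinant vanishes. In both cases its rank is $2(a_0-a_1)$, by Theorem~\ref{thm:main} and~\eqref{eq:class}. The same argument applies to $\cR$.

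It remains to show that $a_0=\rk\dot x_0$. For general edge lengths, the realizations of $\mathcal H$ form a smooth curve. Let $d$ be the number of poles of $x_0$ on its smooth compactification, counted with multiplicity. Since exchanging $x$ and $y$ preserves the curve, $y_0$ also has $d$ poles. In $\mathcal H\cup\cC_v$ the vertex $v$ has two positions $(x_v,y_v)$, each of which is a general point. For each of them, $(x_0-x_v)(y_0-y_v)$ has $2d$ poles, and so takes a general value $2d$ times. Hence $\cc(\mathcal H\cup\cC_v)=4d$, and $d=a_0$ by~\eqref{eq:class}.

The graph $\mathcal H$ is connected, because $\mathcal H\cup\cC_v$ is $2$-connected. Define $V$ and $W$ for $\mathcal H$ as in Example~\ref{ex:graph}, and add one coordinate that equals $x_0-x_1$ on $V$ and $y_2-y_1$ on $W$. The result is a Hadamard pair, and the new component of $h$ is $x_0$. So $\cc(V,W)=d$, and the Jacobian determinant is $\pm\dot x_0$. Theorem~\ref{thm:pair} gives $d=\rk\dot x_0$.
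\end{proof}

\appendix
\section{The rank formula for matroids}\label{sec:matroid}

Let $M$ and $M'$ be loopless matroids on $E$ of ranks $k+1$ and $l+1$, where $k+l=m=|E|-1$. Flags and the tree matrix $N$ are defined from the flats as in \S\ref{sec:pairs}. For a flag $F$, let $\sigma_F\subseteq\R^E/\R\one$ be the cone of functions that are constant on each block and weakly decrease from one block to the next. These are the maximal cones of the Bergman fan.

Call $w\in\R^E/\R\one$ \emph{general} if it lies in no cone of dimension less than $m$ that is the sum of a face of some $\sigma_F$ and a face of some $\sigma_G$. Here $F$ is a flag of $M$ and $G$ a flag of $M'$. For general $w$, let $\Sol(w)$ be the set of pairs $(F,G)$ with $w\in\sigma_F+\sigma_G$. For such a pair $N(F,G)=1$, and $w$ is in a unique way a sum of points of the two cones, both in the relative interior. Since $\det\Gamma(F,G)=\pm1$, the number $|\Sol(w)|$ is the stable intersection number of one Bergman fan with the negative of the other. This is the \emph{flip product} of~\cite{flip}.

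\begin{proposition}
For general $w$ we have $|\Sol(w)|=\rank_{\F_2}N$.
\end{proposition}

\begin{proof}
\textbf{Claim 1.} \emph{If $(F,G)\ne(\tilde F,\tilde G)$ are in $\Sol(w)$, then $N(F,\tilde G)=0$.}

Lift the two decompositions of $w$ to an equality $\alpha+\beta=\tilde\alpha+\tilde\beta$ in $\R^E$. The function $d:=\alpha-\tilde\alpha=\tilde\beta-\beta$ is not constant. Let $Z$ be the set where it is maximal. Suppose that a block $F_i$ contains both $e\in Z$ and $f\notin Z$. Then $\tilde\alpha_g>\tilde\alpha_e$ for all $g\in F_1\cup\dots\cup F_{i-1}\cup\{f\}$. The element $e$ lies in the closure of this set, although $\{g:\tilde\alpha_g>\tilde\alpha_e\}$ is a flat. This is a contradiction, so $Z$ is a union of blocks of $F$. In the same way it is a union of blocks of $\tilde G$. Hence the incidence graph is disconnected.

\textbf{Claim 2.} \emph{For flags $F^0$ of $M$ and $G^0$ of $M'$, the parity of}
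\[
s(w):=\sum_{(F,G)\in\Sol(w)}N(F^0,G)\,N(F,G^0)
\]
\emph{is the same for all general $w$.}

Consider the chains $X:=\sum_FN(F,G^0)\,\sigma_F$ and $Y:=\sum_GN(F^0,G)\,\sigma_G$ with coefficients in $\F_2$. We first show that they are cycles. Let $\varnothing=C_0\subset C_1\subset\dots\subset C_{k+1}=E$ be the flats of $F$. Modulo $2$, the entry $N(F,G^0)$ is the determinant of $\one_{C_1},\dots,\one_{C_{k+1}}$ and the indicator vectors of $l$ blocks of $G^0$. A facet of $\sigma_F$ is obtained by omitting one $C_i$ with $1\le i\le k$. The sets $C\setminus C_{i-1}$, for the flats $C$ strictly between $C_{i-1}$ and $C_{i+1}$, partition $C_{i+1}\setminus C_{i-1}$. So the sum of the vectors $\one_C$ lies in the span of $\one_{C_{i-1}}$ and $\one_{C_{i+1}}$, and the corresponding determinants add up to zero. Thus $X$ is a cycle, and so is $Y$.

Next suppose that $\alpha\neq0$ lies in a cone $\sigma_F$ of $X$ and that $-\alpha$ lies in a cone $\sigma_G$ of $Y$. Let $L$ be the set where $\alpha$ is minimal and $H$ its complement. Then $H$ is the union of the first $r$ blocks of $F$, and $L$ is the union of the first $r'$ blocks of $G$, for some $r$ and $r'$. Elements from different blocks of a flag are independent, so $L$ meets at most $r'$ blocks of $G^0$. In the incidence tree of $F$ and $G^0$, the edges in $L$ thus form a forest on at most $(k+1-r)+r'$ nodes. Hence $|L|\le k-r+r'$. Likewise $|H|\le l-r'+r$. Adding these gives $|E|\le m$, which is false.

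So there is no such $\alpha$, and the addition map from $X\times Y$ to $\R^E/\R\one\cong\R^m$ is proper. A proper map from an $m$-dimensional cycle to $\R^m$ has a degree modulo $2$. It is the parity of the number of preimages of any general $w$, and this number is $s(w)$. This proves Claim~2.

By Claim~1, $N$ contains an identity matrix of size $|\Sol(w)|$. For the opposite inequality it suffices to show that $s(w)\equiv N(F^0,G^0)$ modulo $2$ for all $F^0$ and $G^0$, since this writes $N$ as a sum of $|\Sol(w)|$ matrices of rank one. If the row $F^0$ of $N$ is zero, then both sides vanish. Otherwise $N(F^0,G)=1$ for some $G$, and there is a general $w'\in\sigma_{F^0}+\sigma_G$. By Claim~1 only the pair $(F^0,G)$ contributes to $s(w')$, so $s(w')=N(F^0,G^0)$. Claim~2 completes the proof.
\end{proof}

\end{document}
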